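# Bounds on non-unitarity of the PMNS matrix for an arbitrary heavy spectrum and comparison with P2SO and DUNE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the non-unitarity (NU) of the leptonic mixing matrix caused by neutral leptons too heavy to be emitted in a neutrino beam. Their number, their masses above the kaon mass, and all nine NU parameters are left free. The method uses combinations of existing measurements to which every new state contributes with the same sign. At 90% C.L. we find $1-\alpha_{11}<9.5\times10^{-4}$, $1-\alpha_{22}<1.3\times10^{-4}$, $1-\alpha_{33}<4.2\times10^{-3}$ and $|\alpha_{21}|<9.3\times10^{-4}$. These limits are 10 to 100 times stronger than those recently projected for P2SO and DUNE. The limit on $\alpha_{11}$ is also about a quarter tighter than that of the global electroweak and flavor fit, which assumes masses above $M_Z$. We extend the bounds to lighter states and find the masses below which they stop being competitive. Finally, we bound the effect that the remaining NU can have on the oscillation probabilities at both experiments.

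## I. INTRODUCTION

Many models of neutrino mass contain gauge-singlet fermions. When these mix with the active neutrinos, the $3\times3$ PMNS matrix becomes a block of a larger unitary matrix and is no longer unitary [1]. The deviation is commonly described by triangular parameters $\alpha_{ij}$ [2]. Their allowed size determines whether NU can disturb the measurement of the mass hierarchy, the octant of $\theta_{23}$ and CP violation.

Pusty, Roy, Ghosh and Mohanta [3] simulated the reach of DUNE and P2SO for states too heavy to be produced. Varying the NU parameters together, they project $\alpha_{11}>0.976$ for DUNE and $\alpha_{33}>0.958$ for P2SO at 90% C.L. Both improve on the oscillation fit of Ref. [4]. Neutral-current events can add sensitivity to $\alpha_{33}$ [5]. Atmospheric data, analyzed one parameter at a time, already give $\alpha_{33}>0.95$ at 95% C.L. in KM3NeT/ORCA [6] and $\alpha_{33}>0.973$ at 90% C.L. in IceCube DeepCore [7].

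Precision observables are known to be more restrictive than oscillations when the new states lie above the electroweak scale [8, 9]. For any number of such states, the global fit of Blennow *et al.* [10] gives, at 95% C.L.,

$$1-\alpha_{11}<1.4\times10^{-3},\qquad 1-\alpha_{22}<1.4\times10^{-4},\qquad 1-\alpha_{33}<8.9\times10^{-4}.\tag{1}$$

This is the closest earlier work. It assumes that the states cannot be emitted in $\tau$ or $Z$ decays, so it covers only part of the scenario of Ref. [3]. At lower masses, decay constraints go back to Shrock [11] and are usually given for a single new state [12–14]. Such limits do not automatically extend to several states, because universality tests measure differences of mixings, which can cancel.

Here we obtain limits that hold for every spectrum above the kaon mass. We start from the known comparison of Fermi constants measured in different processes [15, 16] and arrange it so that no cancellation is possible. The new results are the spectrum-independent limits, with guaranteed coverage, and a bound on $\alpha_{11}$ stronger than Eq. (1). We use no simulation: the limits follow by hand from published measurements.

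Section II sets up the formalism, and Sec. III derives the observables. Sections IV and V give the data and the statistical procedure. The results are in Sec. VI, and Sec. VII concludes.

## II. FORMALISM

Write the three active rows of the full unitary mixing matrix as $(N,\Theta)$. The element $\Theta_{\beta k}$ couples flavor $\beta$ to a new state of mass $m_k$. Following Refs. [2, 3],

$$N=AU,\qquad A=\begin{pmatrix}\alpha_{11}&0&0\\ \alpha_{21}&\alpha_{22}&0\\ \alpha_{31}&\alpha_{32}&\alpha_{33}\end{pmatrix},\tag{2}$$

with $U$ unitary. Unitarity of the full matrix gives

$$AA^\dagger=1-2\eta,\qquad \eta=\tfrac12\Theta\Theta^\dagger\ge0 .\tag{3}$$

Denote the diagonal elements of $\eta$ by $\eta_e,\eta_\mu,\eta_\tau$, and identify $1,2,3$ with $e,\mu,\tau$. To first order in $\eta$, Eq. (3) and the Cauchy–Schwarz inequality give the standard relations [8]

$$1-\alpha_{ii}=\eta_i,\qquad |\alpha_{ij}|=2|\eta_{ij}|\le2\sqrt{\eta_i\eta_j}\quad(i>j).\tag{4}$$

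It is therefore enough to bound three non-negative numbers.

The DUNE and P2SO beams come from pion and kaon decays. We call a spectrum *heavy* if every $m_k$ exceeds $m_K$, so that none of these decays can emit a new state.

We make three assumptions.

1. Singlet mixing is the only new physics. We work to first order in $\eta$, so relative corrections are of order $\mathrm{tr}\,\eta$.
2. Loops of the new states are neglected, as in Ref. [10]. They can cancel tree-level effects in special cases [17], but are subleading when an approximate lepton number protects the light masses [18].
3. The published measurements are taken at face value, with Gaussian errors. If a new state can be emitted in $\tau$ decay, we require that the measured electronic width not exceed the true one. Losing events that contain the new state is allowed.

## III. ANALYTICAL EXPRESSIONS

Consider $\ell\to e\nu\bar\nu$ with $\ell=\mu,\tau$. If either neutrino has mass $m$, the rate is multiplied by $f(m^2/m_\ell^2)$, where [11]

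$$f(x)=1-8x+8x^3-x^4-12x^2\ln x\quad(x<1),\tag{5}$$

and $f=0$ for $x\ge1$. Define

$$w(r)=1-f(r^2),\qquad W_\beta(M)=\tfrac12\sum_k|\Theta_{\beta k}|^2\,w(m_k/M).\tag{6}$$

Final states with two light neutrinos contribute $(1-2\eta_\ell)(1-2\eta_e)$ to the relative rate. Those with one new state contribute $\sum_k(|\Theta_{\ell k}|^2+|\Theta_{ek}|^2)f(m_k^2/m_\ell^2)$. Those with two new states are of second order. Adding these terms,

$$\Gamma(\ell\to e\nu\bar\nu)=\Gamma_{\rm SM}(G_F)\,\bigl[1-2W_e(m_\ell)-2W_\ell(m_\ell)\bigr],\tag{7}$$

where $G_F$ is the Lagrangian Fermi constant.

The weight $w$ is monotonic. Differentiating Eq. (5) gives

$$f(1)=f'(1)=f''(1)=0,\qquad f'''(x)=-\frac{24(1-x)^2}{x}\le0 .$$

Integrating down from $x=1$ yields in turn $f''\ge0$, $f'\le0$ and $f\ge0$. Hence $w$ rises from 0 to 1. For any spectrum and any threshold $m_0$,

$$W_\beta(M)\ge w(m_0/M)\,\eta_\beta(m_0),\qquad \eta_\beta(m_0)\equiv\tfrac12\sum_{m_k\ge m_0}|\Theta_{\beta k}|^2 .\tag{8}$$

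Equality holds when all states sit at $m_0$, so the coefficient cannot be improved.

We now construct four observables. Angle brackets denote expectation values.

**Weak mixing angle.** By Eq. (7), the constant $G_\mu$ extracted from the muon lifetime satisfies

$$G_F=G_\mu(1+g),\qquad g=W_e(m_\mu)+W_\mu(m_\mu).\tag{9}$$

Singlets do not alter the tree-level relations $s^2c^2=\pi\alpha_{\rm em}/(\sqrt2G_FM_Z^2)$ and $M_W=cM_Z$, where $s$ and $c$ are the sine and cosine of the weak angle. Varying $G_F$ at $s^2=0.223$ gives

$$\frac{\delta s^2}{s^2}=-\frac{c^2}{c^2-s^2}\,g=-1.40\,g,\qquad \frac{\delta M_W}{M_W}=\frac{s^2}{2(c^2-s^2)}\,g=0.20\,g,\tag{10}$$

in agreement with Ref. [10]. For any spectrum, therefore,

$$y_G\equiv\frac{1}{1.40}\left(1-\frac{s^2_{\rm eff}}{s^2_{\rm eff,SM}}\right),\qquad \langle y_G\rangle=g.\tag{11}$$

For a heavy spectrum, $g=\eta_e+\eta_\mu$.

We leave $M_W$ out of the general limits. A state emitted in $W$ decay would distort the lepton spectrum from which $M_W$ is measured, also at first order in the mixing.

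**Tau decay.** The universality ratio $g_\tau/g_\mu$ is the square root of $\Gamma(\tau\to e\nu\bar\nu)/\Gamma(\mu\to e\nu\bar\nu)$, normalized to its Standard Model (SM) value. Set $y_T=1-g_\tau/g_\mu$. Equation (7) and assumption 3 give, for any spectrum,

$$\langle y_T\rangle\ge W_\tau(m_\tau)+W_e(m_\tau)-g .\tag{12}$$

Mixing with $\nu_e$ or $\nu_\mu$ can thus hide mixing with $\nu_\tau$. Adding $y_G$ removes the negative term, whatever the masses are.

**Meson decays.** For a heavy spectrum, the rate of $\pi,K\to\ell\nu$ is proportional to $1-2\eta_\ell$. With $y_P=g_\mu/g_e-1$,

$$\langle y_P\rangle=\eta_e-\eta_\mu .\tag{13}$$

**CKM unitarity.** For a heavy spectrum, a CKM element extracted from a decay with lepton $\ell$ is rescaled by $(G_F/G_\mu)(1-\eta_\ell)$. This factor is $1+\eta_\mu$ for electrons and $1+\eta_e$ for muons.

The element $V_{ud}$ comes from $\beta$ decay. Let $r\in[0,1]$ be the weight of those determinations of $V_{us}$ that carry the factor $1+\eta_e$. Neglecting $|V_{ub}|^2$, the first-row sum exceeds unity by

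$$\langle\Delta_{\rm CKM}\rangle=2\eta_\mu\bigl[|V_{ud}|^2+(1-r)|V_{us}|^2\bigr]+2r|V_{us}|^2\eta_e\ \ge\ 1.89\,\eta_\mu .\tag{14}$$

We define $y_C=\Delta_{\rm CKM}/1.89$, so that $\langle y_C\rangle\ge\eta_\mu$.

## IV. EXPERIMENTAL DETAILS

**Table I.** Inputs. Entries attributed to Ref. [10] are taken from its Table 1.

| Quantity | Value | Ref. |
|---|---|---|
| $s^2_{\rm eff}$, LEP and SLD | 0.23153(16) | [19] |
| $s^2_{\rm eff}$, Tevatron | 0.23148(33) | [10] |
| $s^2_{\rm eff}$, LHC Run 1 | 0.23129(33) | [10] |
| $s^2_{\rm eff}$, CMS at 13 TeV | 0.23152(31) | [20] |
| $s^2_{\rm eff}$, SM | 0.23161(4) | [21] |
| $g_\mu/g_e$, pion decay | 1.0010(9) | [10] |
| $g_\mu/g_e$, kaon decay | 0.9978(18) | [10] |
| $g_\tau/g_\mu$, leptonic decays | 1.0010(14) | [10] |
| $\Delta_{\rm CKM}$ | −0.0016(7) | [21] |
| $M_W$, average without CDF 2022 | 80369.2(13.3) MeV | [22] |
| $M_W$, CMS | 80360.2(9.9) MeV | [23] |
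| $M_W$, SM | 80353(6) MeV | [21] |

### A. Electroweak data

Two measurements with variances $v_1,v_2$ and covariance $C$ are averaged with weight $(v_2-C)/(v_1+v_2-2C)$ on the first. The average has variance $(v_1v_2-C^2)/(v_1+v_2-2C)$.

We assign the two LHC values of $s^2_{\rm eff}$ a common parton-distribution error of $0.00024$, which gives $0.23142(28)$. Averaging this with the LEP/SLD and Tevatron values, treated as independent, gives $s^2_{\rm eff}=0.231500(128)$. Including the error of the SM prediction,

$$y_G=(3.39\pm4.14)\times10^{-4}.\tag{15}$$

### B. Weak decays

Averaging the pion and kaon ratios and converting the other two entries gives

$$y_P=(3.60\pm8.05)\times10^{-4},\quad y_C=(-8.47\pm3.70)\times10^{-4},\quad y_T=(-10\pm14)\times10^{-4}.\tag{16}$$

We treat $y_G$, $y_P$, $y_C$ and $y_T$ as independent.

## V. ANALYSIS DETAILS

Let $y$ be Gaussian with standard deviation $\sigma$ and non-negative mean, and put $x=y/\sigma$. The Feldman–Cousins interval [24] for the mean has upper end $\sigma u(x)$.

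For $x\ge0$, $u=x+z$, with $z=1.645$, $1.960$ and $3$ at 90%, 95% and $3\sigma$. For $x<0$, the likelihood ratio at the lower edge of the acceptance region is $\exp(xu-u^2/2)$. The upper edge has the same ratio and therefore lies at $u+\sqrt{u^2-2xu}$. Thus $u$ solves

$$\Phi\bigl(\sqrt{u^2-2xu}\bigr)-\Phi(x-u)={\rm C.L.},\tag{17}$$

where $\Phi$ is the standard normal distribution function.

Now suppose that $\langle y\rangle\ge\kappa\eta_\beta$ for every model in a class, with a fixed $\kappa>0$. Whenever the interval covers $\langle y\rangle$, we have

$$\eta_\beta\le\sigma\,u(y/\sigma)/\kappa .\tag{18}$$

Equation (18) therefore has at least its nominal coverage in every model of the class. It requires neither a scan over masses and phases nor Wilks' theorem. This use of positivity is familiar from constrained inverse problems [25].

For heavy spectra, Eqs. (8) and (11)–(14) supply three such combinations:

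$$\begin{aligned}
y_e&=0.79\,y_G+0.21\,y_P, &\langle y_e\rangle&=\eta_e+0.58\,\eta_\mu\ \ge\ \eta_e,\\
y_\mu&=y_C, &\langle y_\mu\rangle&\ge\eta_\mu,\\
y_\tau&=y_T+y_G, &\langle y_\tau\rangle&\ge W_\tau(m_\tau)\ \ge\ 0.431\,\eta_\tau .
\end{aligned}\tag{19}$$

The weights in $y_e$ minimize its variance and do not depend on the central values. The last coefficient is $w(m_K/m_\tau)=1-f(0.0772)$. It becomes 1 if all new states are heavier than the $\tau$.

## VI. RESULTS

### A. Limits on the NU parameters

Inserting Eqs. (15) and (16) into Eq. (19) gives Table II.

**Table II.** The three combinations and the corresponding values of $u$.

| | Value ($10^{-4}$) | $x$ | $u$ (90%) | $u$ (95%) | $u$ ($3\sigma$) |
|---|---|---|---|---|---|
| $y_e$ | $3.44\pm3.68$ | 0.933 | 2.578 | 2.893 | 3.933 |
| $y_\mu$ | $-8.47\pm3.70$ | −2.286 | 0.347 | 0.544 | 1.33 |
| $y_\tau$ | $-6.61\pm14.60$ | −0.453 | 1.224 | 1.534 | 2.565 |

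Equation (18) then gives the diagonal limits in Table III. For each off-diagonal parameter we insert two 95% limits into Eq. (4). Both hold together with probability at least 90%, whatever their correlation.

**Table III.** Upper limits in units of $10^{-4}$ for any heavy spectrum, with all NU parameters free. Values in parentheses apply when all masses exceed $m_\tau$. The last two columns are the 90% C.L. multi-parameter projections of Ref. [3].

| Parameter | 90% | 95% | $3\sigma$ | DUNE [3] | P2SO [3] |
|---|---|---|---|---|---|
| $1-\alpha_{11}$ | **9.5** | 10.7 | 14.5 | 240 | 990 |
| $1-\alpha_{22}$ | **1.3** | 2.0 | 4.9 | 140 | 130 |
| $1-\alpha_{33}$ | **41.5** (17.9) | 52.0 (22.4) | 86.9 (37.4) | 2240 | 420 |
| $\lvert\alpha_{21}\rvert$ | **9.3** | | | 280 | 490 |
| $\lvert\alpha_{31}\rvert$ | **47** (31) | | | | |
| $\lvert\alpha_{32}\rvert$ | **20** (13) | | | | |

Relative to the better of the two experiments, the gains are factors of 25 for $\alpha_{11}$, 100 for $\alpha_{22}$, 10 for $\alpha_{33}$ and 30 for $|\alpha_{21}|$. The limit on $1-\alpha_{33}$ is also 6.5 times stronger than the one-parameter DeepCore result [7]. None of these limits depends on $\theta_{23}$ or on the phase of $\alpha_{21}$, both of which weaken the projections of Ref. [3].

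The limits on $\alpha_{22}$ and $\alpha_{33}$ benefit from negative central values, in the first case the known CKM deficit. Setting those central values to zero would give $6.1\times10^{-4}$ and $5.6\times10^{-3}$ at 90% C.L. These are still 21 and 7.5 times stronger than the projections. The limits on $\alpha_{11}$ and $\alpha_{33}$ do not use CKM data.

### B. Comparison with the global fit

The domain of Ref. [10] is contained in ours. There, our 95% C.L. result

$$1-\alpha_{11}<1.07\times10^{-3}\tag{20}$$

improves on the $1.4\times10^{-3}$ of Eq. (1).

In this domain $M_W$ can be used, so we check that the gain does not come from omitting it. Like Ref. [10], we exclude the 2022 CDF value. The two measurements in Table I, with an assumed common error of 4.4 MeV, average to $80363.2(8.5)$ MeV. Equation (10) converts this to $g=(6.35\pm6.46)\times10^{-4}$.

We take the SM errors on the two determinations of $g$, namely $3.73\times10^{-4}$ from $M_W$ and $1.23\times10^{-4}$ from $s^2_{\rm eff}$, to be fully correlated. The average is then $g=(4.14\pm3.74)\times10^{-4}$. Combining it with $y_P$ by inverse variances gives the first row of Table IV. The other rows repeat this calculation with different inputs.

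**Table IV.** Checks on $\alpha_{11}$ with $M_W$ included, in units of $10^{-4}$.

| Inputs | $y_e$ | 95% limit on $1-\alpha_{11}$ |
|---|---|---|
| Table I | $4.04\pm3.39$ | 10.7 |
| Table I, LEP/SLD error scaled by $\sqrt{11.8/5}$ for its internal tension [19] | $4.56\pm3.78$ | 12.0 |
| Table I, with the SM predictions of Ref. [10] (0.23154, 80356 MeV) | $2.33\pm3.39$ | 9.0 |
| Data and predictions of Ref. [10]: $M_W=80373(11)$ MeV, Tevatron and LHC Run 1 angles | $6.23\pm4.56$ | 15.2 |

The last row reproduces Eq. (1) to within 10%. The gain in Eq. (20) therefore comes from the data and not from the statistical prescription. The additional data are the two CMS measurements and the LEP/SLD asymmetries, none of which enter Ref. [10].

For $\alpha_{22}$ and $\alpha_{33}$ we do not improve on Eq. (1) above $M_Z$, and the same is true of the off-diagonal bounds of Ref. [10]. For these parameters the advance is the wider range of validity.

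### C. Allowed parameter space for lighter states

Equations (8), (11) and (12) do not require a heavy spectrum. Applying Eq. (18) to $y_G$ and $y_\tau$ gives

$$\eta_e(m_0)+\eta_\mu(m_0)<\frac{1.02\times10^{-3}}{w(m_0/m_\mu)},\qquad \eta_\tau(m_0)<\frac{1.79\times10^{-3}}{w(m_0/m_\tau)} .\tag{21}$$

Each inequality holds at 90% C.L. for all $m_0$ simultaneously, even if further states exist below $m_0$.

Three thresholds are useful when all new states lie above $m_0$.

- For $m_0=10$ MeV, $w(m_0/m_\mu)=0.0671$ and $1-\alpha_{11}<0.0152$. This is below even the one-parameter DUNE projection of 0.016 [3].
- For $m_0=140$ MeV, $w(m_0/m_\tau)=0.0473$ and $1-\alpha_{33}<0.038$. This is below the multi-parameter P2SO projection of 0.042.
- For $m_0=170$ MeV, $w(m_0/m_\tau)=0.0685$ and $1-\alpha_{33}<0.0262$. This is below the DeepCore limit of 0.027.

A state that mixes only with $\nu_\tau$ is not emitted in pion or kaon decay even when it is light, so the $\alpha_{33}$ projection of Ref. [3] also applies to such states. Equation (21) shows that a signal of the projected size at P2SO would require at least one state below about 140 MeV.

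### D. Effect on oscillations at P2SO and DUNE

We now bound the change in the oscillation probabilities for a heavy spectrum and an arbitrary density profile. Let $V_0=\sqrt2G_\mu n_e$ and $Y=n_n/n_e$, and let $\Pi_e$ project on the electron flavor. In the basis rotated by $U$, the Hamiltonian is [8, 9]

$$H=H_{\rm vac}+(1+g)V_0\left[\alpha_{11}^2\Pi_e-\tfrac{Y}{2}A^\dagger A\right].$$

To first order, and up to a multiple of the identity, it differs from the standard Hamiltonian by

$$\delta H=V_0\left[(\eta_\mu-\eta_e)\Pi_e+Y\eta\right].\tag{22}$$

Since $\eta\ge0$, the eigenvalues of the bracket lie in an interval of length at most $|\eta_e-\eta_\mu|+Y\,\mathrm{tr}\,\eta$. Subtracting the midpoint of this interval changes only an overall phase. The evolution operators are unitary and obey

$$S-S_0=-i\int_0^L S(L,x)\,\delta H(x)\,S_0(x,0)\,dx .$$

It follows that

$$\|S-S_0\|\le D\equiv\frac K2\left(|\eta_e-\eta_\mu|+Y_{\max}\,\mathrm{tr}\,\eta\right),\qquad K=\int_0^LV_0\,dx .\tag{23}$$

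The normalized flavor states are fixed by the rows of $A$. The electron state is unchanged, and the muon state moves by a distance $|\alpha_{21}|$. For probabilities between normalized states [9], the triangle inequality gives

$$\left|\sqrt{P_{\mu e}}-\sqrt{P^{\rm SM}_{\mu e}}\right|\le|\alpha_{21}|+D,\qquad \left|\sqrt{P_{\mu\mu}}-\sqrt{P^{\rm SM}_{\mu\mu}}\right|\le2|\alpha_{21}|+D .\tag{24}$$

This holds for neutrinos and antineutrinos, at every energy and for all values of the standard parameters. The unnormalized probabilities of Ref. [3] carry an extra constant factor $(1-2\eta_\mu)(1-2\eta_\beta)$ for final flavor $\beta$.

Take an electron fraction of at most 0.5, $Y_{\max}=1.05$, and mean densities below 3.4 g/cm³ for P2SO (2595 km) and 3.0 g/cm³ for DUNE (1300 km). Then $K$ is at most 1.70 and 0.75, respectively. Within the 95% limits of Table III, $D\le3.93\times10^{-3}K$. The modulus of the appearance amplitude can therefore change by at most $7.6\times10^{-3}$ at P2SO and $3.9\times10^{-3}$ at DUNE.

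Reference [3] finds dips and degeneracies at $\alpha_{33}\simeq0.85$–$0.87$, $\alpha_{22}\simeq0.96$–$0.97$ and $|\alpha_{21}|\simeq0.01$–$0.04$. Each requires a deviation from unitarity at least ten times our 90% limit. These features are excluded for heavy spectra.

## VII. SUMMARY AND CONCLUSION

We have bounded the NU parameters for any number of singlet states heavier than the kaon. Positivity of the mixing and monotonicity of the decay phase space reduce the problem to three Gaussian measurements. At 90% C.L. we obtain $\alpha_{11}>0.9990$ and $\alpha_{33}>0.9958$, compared with the projected $0.976$ for DUNE and $0.958$ for P2SO. The limit on $\alpha_{11}$ also improves on the global precision fit, while applying down to masses more than a hundred times lower.

These are constraints from existing decay and electroweak data. They are not improved forecasts for either experiment, and they assume that no other new physics offsets the effect of the mixing. They do not supersede DeepCore on $\alpha_{33}$ for states below about 170 MeV, or the global fit on parameters other than $\alpha_{11}$ above $M_Z$. Direct searches can be much stronger for particular masses and decay modes. Within the stated assumptions, NU of the size that P2SO or DUNE is projected to detect would have to come from states lighter than the kaon.
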